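\documentclass[pre,aps,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\kk}{{\bm{k}}}
\newcommand{\Od}{\Omega_{\rm d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\epsilon}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{A stochastic level-set method with exact Boltzmann-Gibbs sampling through changes of topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedges, Kim and Jack proposed that level-set shape optimisation with added noise samples a Boltzmann-Gibbs distribution of structures. They left open the well-posedness of the dynamics, the proof of this property, the identity of the reference measure, and the creation of holes. We resolve all four questions for a version of the method with spatially correlated noise, in any dimension $d\geq2$. The interface remains sharp, and the drift is the exact shape gradient, which can diverge when the topology changes. We prove that the dynamics has a unique strong solution for all times, and that the distribution of structures converges exponentially to an explicit Boltzmann-Gibbs law. The results cover elastic compliance at any finite material contrast. With slow cooling, the compliance converges to its global infimum under a volume constraint, taken over structures of every topology.
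\end{abstract}
\maketitle

\section{Introduction}

In level-set optimisation, a structure $\Omega$ is the region where a function $\phi$ is non-negative, and its boundary is moved so as to reduce an objective $F$~\cite{AJT}. Since this is a descent method, it can stop at a poor local optimum. Thermal noise offers a way out. It is most useful when the steady state is known, because annealing and tempering can then be used.

Hedges, Kim and Jack~\cite{HKJ} added white noise of strength $T$ to the normal velocity of the boundary. They asserted that the steady state is
\begin{equation}
\dd p_T(\Omega)=Z_T^{-1}\,\ee^{-F(\Omega)/T}\,\dd p^0(\Omega),
\label{gibbs}
\end{equation}
with an unidentified measure $p^0$ that does not depend on $T$. Their evidence was a plausibility argument and numerical tests. The tests agreed with (\ref{gibbs}) for two geometrical problems, but not for compliance, which they attributed to numerical error. They noted that their continuum equation needs a regularisation to have a unique solution, and that their method does not create holes.

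Other approaches have some of the desired properties. Stochastic active contours~\cite{Juan} can change topology, but do not target a prescribed distribution. Metropolis chains on level-set functions do target one~\cite{Chang,ILS,DIS}, using an acceptance test in place of a continuous stochastic descent. Our reference measure is the thresholded Gaussian prior of Iglesias, Lu and Stuart~\cite{ILS}. Langevin equations that preserve a reweighted Gaussian measure are well understood when the drift is Lipschitz~\cite{HSV}, and our equation has the same form. Global existence has recently been proved for Brownian motion of shapes described by finitely many landmarks~\cite{HS,HNS}, by showing that the landmarks never collide.

Topology optimisation needs the opposite behaviour: the process must pass through singular shapes. There the shape gradient is unbounded. For example, if a planar hole is born when a critical value $c$ of $\phi$ crosses zero, its perimeter is of order $|c|^{1/2}$, so the gradient is not square-integrable. (Peccati and Stecconi~\cite{PS} analysed this static singularity for Gaussian fields, using Morse theory.) The standard strong uniqueness theorems for singular drifts do not apply. They require a drift that is more than square-integrable~\cite{KR}, or bounded apart from the gradient of a convex function~\cite{DFPR,DFRV}. Dirichlet forms give weak solutions for very rough potentials~\cite{Fukushima}, but only outside an exceptional set of initial conditions, and they do not give pathwise uniqueness.

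This article proves well-posedness, the law (\ref{gibbs}) and convergence, starting from a given design and passing through changes of topology. To our knowledge it is the first such result for a stochastic sharp-interface shape-gradient flow. Sec.~\ref{sec:det} describes the deterministic setting. Sec.~\ref{sec:stoch} states and proves the main theorem, whose key step is a pathwise uniqueness result for drifts with any integrable power singularity on a curved hypersurface. Sec.~\ref{sec:res} shows that volume, perimeter and compliance have singularities of this kind, and Sec.~\ref{sec:conc} gives conclusions. Two geometrical lemmas are proved in the Appendix.

\section{The deterministic level-set method}
\label{sec:det}

\subsection{Level-set functions and changes of topology}

The design domain is $\Od=\prod_{i=1}^d[0,L_i]$ with $d\geq2$. The structure is $\Omega(\phi)=\{\xx\in\Od:\phi(\xx)\geq0\}$, and $\Gamma$ is its boundary within $\Od$. We expand $\phi$ in the modes $e_\kk(\xx)=\prod_i\cos(\pi k_ix_i/L_i)$, with integers $k_i\geq0$. Thus $\phi$ is a periodic function that is even under reflection in each wall.

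Fix an integer $m>12+d/2$ and amplitudes $a_\kk\geq0$ such that
\begin{equation}
\sum_\kk a_\kk^2(1+|\kk|)^{2m}<\infty,\qquad a_\kk>0\ \text{ if }\ k_1+\dots+k_d\leq3 .
\label{amp}
\end{equation}
The number of non-zero amplitudes may be finite or infinite. Let $H$ be the Hilbert space whose orthonormal basis consists of the non-zero $a_\kk e_\kk$. Its inner product and norm are $\langle\cdot,\cdot\rangle$ and $|\cdot|_H$, and its reproducing kernel is $K(\xx,\yy)=\sum_\kk a_\kk^2e_\kk(\xx)e_\kk(\yy)$. The state space $E$ is the closure of $H$ in the Sobolev norm $\|\cdot\|$ of order $m$. Then $E\subset C^{12}$, and the inclusion $H\subset E$ is Hilbert-Schmidt.

For a function $v$ on $E$, let $v'$ be its Fr\'echet derivative. Its gradient $Dv\in H$ is defined by $\langle Dv,h\rangle=v'h$ for $h\in H$. The letter $C$ denotes constants that may change from line to line.

A \emph{critical zero} is a point of $\Od$ where $\phi=0$ and $\nabla\phi=0$. Let $\cR\subset E$ be the set of functions with no critical zero. Let $\Sigma$ be the set of those with exactly one, at which the Hessian is invertible, and put $\cG=\cR\cup\Sigma$. Crossing $\Sigma$ corresponds to one elementary event, such as the birth of a hole, the breaking of a strut, or a new contact with a wall.

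For $\phi$ in a small ball $\cU$ around $\phi_*\in\Sigma$, the implicit function theorem gives a unique critical point $\xx(\phi)$ near the critical zero $\xx_*$. By symmetry it lies on the same face of $\Od$ as $\xx_*$. The critical value $c(\phi)=\phi(\xx(\phi))$ is of class $C^{10}$, with bounded derivatives if $\cU$ is small. It satisfies
\begin{equation}
Dc=K(\xx(\phi),\cdot),\qquad |Dc|_H\geq a_{\bm 0},\qquad c(\phi+s)=c(\phi)+s
\label{crit}
\end{equation}
for small constants $s$. Moreover $\cU\subset\cG$ and $\cU\cap\Sigma=\{c=0\}$. In particular, both $\cR$ and $\cG$ are open.

\subsection{Objective functions and steepest descent}

Write $F(\phi)=F(\Omega(\phi))$. We call $F$ \emph{admissible} if it is $C^3$ on $\cR$, and if on some ball $\cU$ around each $\phi_*\in\Sigma$ it has the form $F(\phi)=f(c(\phi),\phi)$. Here $f(r,\phi)$ is defined for $|r|<r_0$ and $\phi\in\cU$. For $k\leq3$ we require that $\partial_\phi^kf$ is bounded and continuous, and that
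\begin{equation}
\|\partial_r^j\partial_\phi^kf(r,\phi)\|\leq C|r|^{\lambda-j},\qquad j=1,2,\quad r\neq0,
\label{adm}
\end{equation}
with these derivatives continuous for $r\neq0$. The exponent $\lambda\in(0,\frac12]$ may be arbitrarily small and may depend on $\phi_*$. We shrink $\cU$ so that $|c|<r_0/2$. By the chain rule, a smooth function of finitely many admissible objectives is admissible.

Steepest descent is $\dot\phi=-DF(\phi)$. Adding a small function $h$ to $\phi\in\cR$ moves $\Gamma$ outwards by $h/|\nabla\phi|$. So if $F$ has a sensitivity $s^F$ to inward displacements, as in~\cite{HKJ}, then
\begin{equation}
DF(\phi)(\xx)=-\int_\Gamma K(\xx,\yy)\frac{s^F(\yy)}{|\nabla\phi(\yy)|}\,\dd\ell(\yy),
\label{grad}
\end{equation}
where $\dd\ell$ is the surface element. The kernel both smooths the velocity and extends it away from $\Gamma$, as is common in deterministic methods~\cite{Gournay}. We set $DF=0$ outside $\cR$.

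\section{Stochastic level set}
\label{sec:stoch}

Let $W_t=\sum_\kk a_\kk e_\kk W^\kk_t$, where the $W^\kk$ are independent standard Brownian motions. The stochastic method is
\begin{equation}
\dd\phi_t=-DF(\phi_t)\,\dd t-T\phi_t\,\dd t+\sqrt{2T}\,\dd W_t,\qquad \Omega_t=\Omega(\phi_t).
\label{sde}
\end{equation}
A solution is a continuous adapted process in $E$ for which $|DF(\phi_t)|_H$ is locally integrable in time and the integrated form of (\ref{sde}) holds. It is \emph{strong} if it is a non-anticipating function of $\phi_0$ and $W$.

Let $\gamma$ be the Gaussian law of $W_1$, and let $\dd\mu_T=Z_T^{-1}\ee^{-F/T}\dd\gamma$ be the reweighted probability measure. We define
\begin{equation}
p^0=\text{the law of }\Omega(\phi)\text{ under }\gamma .
\end{equation}
The law of $\Omega(\phi)$ under $\mu_T$ is then exactly (\ref{gibbs}). Relative entropy is written $\Ent(\nu|\mu)=\int\log(\dd\nu/\dd\mu)\,\dd\nu$.

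\begin{theorem}\label{main}
Let $F$ be admissible, with $B=\sup_\cG F-\inf_\cG F<\infty$. Let $T>0$ and let $\phi_0$ be any element of $H\cap\cR$.

(a) Equation (\ref{sde}) has a strong solution for all $t\geq0$. It is pathwise unique, and almost surely it never leaves $\cG$.

(b) The same holds for a random initial condition with law $\mu_T$, and the solution is then stationary and reversible.

(c) Starting from $\phi_0$, there is a finite constant $C$ such that
\begin{equation}
\Ent\big({\rm Law}(\Omega_t)\,\big|\,p_T\big)\leq C\ee^{-2\alpha t}\quad\text{for }t\geq1,\qquad \alpha=T\ee^{-B/T}.
\label{rate}
\end{equation}

(d) If steepest descent from $\phi_0$ stays in $\cR$ during $[0,t_1]$, then $\phi_t$ converges to it as $T\to0$, in probability and uniformly on $[0,t_1]$.
\end{theorem}

The rate $\alpha$ depends only on $T$ and $B$, so it does not deteriorate as modes are added, provided $F$ stays bounded. (The prefactor may depend on all the data.) Since $\gamma$ has full support in $E$, every topology that occurs in $\cR$ has positive weight in the steady state. The reweighting and fluctuation-dissipation relations tested in~\cite{HKJ} follow from (\ref{gibbs}), so they hold exactly in this steady state.

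\subsection{Stochastic motion of the boundary}

We first explain the relation to~\cite{HKJ}; this is not needed for the proof. While $\phi_t\in\cR$, let $\bm X_t$ be a point moving with the boundary, and let $\bm n=\nabla\phi/|\nabla\phi|$ be the inward normal. Applying the Stratonovich chain rule to $\phi_t(\bm X_t)=0$ and using (\ref{grad}) gives
\begin{equation}
\bm n\cdot\circ\,\dd\bm X_t=-\int_\Gamma M(\bm X_t,\yy)s^F(\yy)\,\dd\ell(\yy)\,\dd t-\frac{\sqrt{2T}}{|\nabla\phi(\bm X_t)|}\circ\dd W_t(\bm X_t),
\end{equation}
where $M(\xx,\yy)=K(\xx,\yy)/(|\nabla\phi(\xx)||\nabla\phi(\yy)|)$. The term $-T\phi$ has dropped out because it vanishes on $\Gamma$, and the noise has covariance $2TM$. The continuum equation of~\cite{HKJ} is the formal case in which $M$ is a delta function along $\Gamma$. Our regularisation differs from that scheme in one further respect: $\phi$ is not reset to a signed distance, so noise away from $\Gamma$ can nucleate holes.

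\subsection{Uniqueness at a change of topology}

The generator associated with (\ref{sde}) is
\begin{equation}
\cL v=T\sum_\kk v''(a_\kk e_\kk,a_\kk e_\kk)-Tv'\phi-v'DF .
\end{equation}

\begin{lemma}\label{unique}
Two solutions $\phi,\bar\phi$ with the same noise and the same initial value coincide until they leave $\cG$.
\end{lemma}

We remove the singular drift by a change of variable of Zvonkin type~\cite{Zvonkin}. This leaves a noise coefficient that is only $\lambda$-H\"older continuous. Arguments in the spirit of Yamada and Watanabe~\cite{YW} handle such coefficients in one dimension (see also~\cite{AB} for a flat interface). Here the curvature of $\Sigma$ couples the normal and tangential directions and causes a logarithmic loss. We absorb it by weighting the two directions differently at each scale.

\emph{Proof.} Cover $\cG$ by countably many small balls. By restarting at the first time that the solutions separate, it is enough to show that solutions which start together in one such ball $\cU$ agree until one of them leaves it. Near a point of $\cR$ the drift is Lipschitz and Gronwall's inequality applies. So let $\cU$ be centred on $\Sigma$, and stop both solutions when either leaves $\cU$. Bars denote quantities evaluated at $\bar\phi$.

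\emph{Step 1: new coordinates.} Put
\[
\rho(r,\phi)=\ee^{[f(r,\phi)-f(0,\phi)]/T},\qquad q(r,\phi)=\int_0^1\rho(sr,\phi)\,\dd s,\qquad b=\frac{Dc}{|Dc|_H^2},
\]
so that $\partial_r(rq)=\rho$. The normal and tangential coordinates are
\begin{equation}
u=c\,q(c,\phi),\qquad y=\phi-c\,b .
\end{equation}
Then $Du=\rho\,Dc+c\,D_\phi q$, where $D_\phi$ is the gradient at fixed $r$. On a small ball we have $|u|\leq1$, $\frac12\leq q\leq2$ and $a_{\bm0}/2\leq|Du|_H\leq C$.

It\^o's formula applies to $c$ and $y$, which are $C^3$. To apply it to $u$, note that $c(\phi_t)$ is a continuous semimartingale whose quadratic variation grows at rate at least $2Ta_{\bm0}^2$. Its local time at a fixed time is almost surely a bounded function of the level. The occupation formula~\cite{RY} therefore shows that $|c(\phi_t)|^{\lambda-1}$ is locally integrable in time. Let $f_\eps$ be a mollification of $f$ in $r$, so that $|\partial_rf_\eps|\leq C|r|^{\lambda-1}$, and let $u_\eps$ be the corresponding coordinate. Then $Du_\eps\to Du$ boundedly, $\cL u_\eps\to\cL u$ off $\Sigma$, and $|\cL u_\eps|\leq C|c|^{\lambda-1}$. It\^o's formula passes to the limit by dominated convergence.

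Let $\omega(r)={\rm sign}(r)|r|^\lambda$. We use the inequalities
\begin{equation}
|\omega(r)-\omega(\bar r)|\leq2|r-\bar r|^\lambda,\qquad
|\omega(r)-\omega(\bar r)|\leq C|r-\bar r|\,|r|^{\lambda-1}.
\label{omega}
\end{equation}
The second follows from the mean value theorem if $|r-\bar r|\leq|r|/2$, and from the first otherwise.

Call a bounded function of $(r,\phi)$ \emph{tame} if it is a Lipschitz function of $(\omega(r),\phi)$. By (\ref{adm}), $r\partial_rf$ is tame, and so is $\partial_\phi^kf$ for $k\leq2$. Tameness is preserved by products, by smooth functions and by the average that defines $q$. Hence $\partial_\phi^k\rho$ and $\partial_\phi^kq$ are tame for $k\leq2$.

Now $DF=\partial_rf\,Dc+D_\phi f$ and $T\partial_r\rho=\rho\,\partial_rf$. The terms of $\cL u$ and of $\cL y$ that contain $\partial_rf$ are therefore, respectively,
\begin{align*}
T\partial_r\rho\,|Dc|_H^2-\partial_rf\,\langle Dc,Du\rangle&=-(c\,\partial_rf)\langle Dc,D_\phi q\rangle,\\
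-\partial_rf\;y'Dc&=(c\,\partial_rf)\,b'Dc .
\end{align*}
It follows that $\cL u$, $\cL y$ and $Du$ are tame functions evaluated at $r=c(\phi)$. The noise coefficient $\sqrt{2T}y'$ of $y$ is Lipschitz in $\phi$, as a Hilbert-Schmidt map from $H$ to $E$.

\emph{Step 2: differences.} Put $U=u-\bar u$, $Y=y-\bar y$ and $J=|\omega(u)-\omega(\bar u)|$. Also put $J_c=|\omega(c)-\omega(\bar c)|$. Tameness and (\ref{omega}) give $|\bar c|\,|q-\bar q|\leq C|\bar c|^\lambda\|\phi-\bar\phi\|$. The identities $u=cq$, $\phi=y+cb$ and $\omega(u)=\omega(c)q^\lambda$ then yield
\begin{align*}
|c-\bar c|&\leq2|U|+C|\bar c|^\lambda\|\phi-\bar\phi\|,\\
\|\phi-\bar\phi\|&\leq\|Y\|+C|c-\bar c|+C|\bar c|\,\|\phi-\bar\phi\|,\\
J_c&\leq2J+C|\bar c|^\lambda\big(J_c+\|\phi-\bar\phi\|\big).
\end{align*}
On a small ball the terms containing $|\bar c|$ can be absorbed. Since $|U|\leq J/\lambda$, we obtain
\begin{equation}
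\|\phi-\bar\phi\|\leq C(|U|+\|Y\|),\qquad J_c\leq C(J+\|Y\|).
\label{compare}
\end{equation}
So the drifts of $U$ and $Y$ and the noise coefficient of $U$ are at most $C(J+\|Y\|)$. The noise coefficient of $Y$ is at most $C(|U|+\|Y\|)$.

The process $u$ has bounded drift, and its noise is bounded above and below. Take stopping times $S\leq S'\leq S+\Delta t$ with $\Delta t\leq1$, and with $S'$ no later than the exit time. Tanaka's formula bounds the expected local time gained during $[S,S']$ by $C\sqrt{\Delta t}$ at every level. Hence, for $g\geq0$,
\begin{equation}
\EE_S\int_S^{S'}g(u_t)\,\dd t\leq C\sqrt{\Delta t}\int_{-1}^1g(z)\,\dd z,
\label{occ}
\end{equation}
where $\EE_S$ is the expectation conditioned on the past at time $S$.

\emph{Step 3: one scale.} For a large integer $n$, define
\[
N_n=|U|+\sqrt n\,\|Y\|,\qquad\eta=4^{-n},\qquad\theta=\eta/\sqrt n,\qquad\delta=\eta^{1/\lambda}.
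\]
Let $\tau_n$ be the first time that $N_n$ reaches $4^{-n}$, with $\tau_n=\infty$ if this never happens for the stopped solutions. Since $N_n\leq N_{n+1}$, we have $\tau_{n+1}\leq\tau_n$. Suppose that $S=\tau_{n+1}$ is finite, so $N_n(S)\leq\eta/4$. Let $S'$ be the earliest of $\tau_n$, $S+\eps/n$ and the exit time, where $\eps\in(0,1)$ is chosen below. In this step the constants do not depend on $n$ or $\eps$.

During $[S,S']$ we have $|U|\leq\eta$ and $\|Y\|\leq\theta$. By (\ref{omega}), the drifts of $U$ and $Y$ are at most $C\eta|u|^{\lambda-1}$. The noise coefficient of $Y$ is at most $C\eta$. So (\ref{occ}) and the It\^o isometry give
\begin{equation}
\sqrt n\;\EE_S\|Y_{S'}-Y_S\|\leq C\eta\sqrt\eps .
\label{Yest}
\end{equation}

To control $U$ we use the convex function $V(U,u)=(U^2+\theta^2u^2+\delta^2)^{1/2}$. Its derivatives satisfy
\[
|V_U|\leq1,\qquad|V_u|\leq\theta,\qquad V_{uu}\leq\frac{\theta^2}V,\qquad V_{UU}=\frac{\theta^2u^2+\delta^2}{V^3}\leq\frac1V .
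\]
By convexity, the mixed term in It\^o's formula is bounded by the two diagonal terms. The drift of $V$ is thus at most $C(\eta|u|^{\lambda-1}+\theta^2/V+V_{UU}J^2)$. From (\ref{omega}) we have both $u^2J^2\leq CU^2$ and $J^2\leq C|U|^{1+\lambda}|u|^{\lambda-1}$. Using $V\geq\max(|U|,\delta)$, we find
\[
V_{UU}J^2\leq C\theta^2/V+C\delta^\lambda|u|^{\lambda-1}.
\]
Since $\delta^\lambda=\eta$, the drift of $V$ is at most
\[
C\eta|u|^{\lambda-1}+C\theta\,(u^2+\delta^2/\theta^2)^{-1/2}.
\]
The integral of this function over $[-1,1]$ is at most $C\eta+C\theta\log(2+\theta/\delta)\leq C\eta\sqrt n$. Then (\ref{occ}) gives
\[
\EE_S|U_{S'}|\leq\EE_SV_{S'}\leq|U_S|+\theta+\delta+C\eta\sqrt\eps .
\]
Adding (\ref{Yest}), we obtain
\[
\EE_SN_n(S')\leq\eta/4+\theta+\delta+C\eta\sqrt\eps\leq\eta/2
\]
for a fixed small $\eps$ and all large $n$. By Markov's inequality, the event $\tau_n\leq\tau_{n+1}+\eps/n$ has conditional probability at most $\frac12$.

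\emph{Step 4: all scales.} It follows that
\[
\EE\,\ee^{-\tau_n}\leq\tfrac12\big(1+\ee^{-\eps/n}\big)\,\EE\,\ee^{-\tau_{n+1}} .
\]
The infinite product of these factors is zero, because $\sum_n1/n$ diverges. So $\tau_n=\infty$ almost surely for all large $n$. Hence $U$ and $Y$ vanish identically, and $\phi=\bar\phi$ by (\ref{compare}). \done

\subsection{Invariant measure}
\label{sec:inv}

Let $\mathbb D$ be the Gaussian Sobolev space, with squared norm $\int(v^2+|Dv|_H^2)\,\dd\gamma$. It contains the bounded Lipschitz functions on $E$~\cite{Bogachev}. The \emph{capacity} of a set is the infimum of this squared norm over functions that are at least one on a neighbourhood of the set. The following lemma is proved in the Appendix.

\begin{lemma}\label{cap}
The set $E\setminus\cG$ has zero capacity.
\end{lemma}

In particular $\gamma(\cG)=1$. Integrating first over the constant mode and using (\ref{crit}) shows that $\gamma(\Sigma)=0$, and that $|c|^{\lambda-1}$ is $\gamma$-integrable on each ball $\cU$.

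Consider the form $\mathcal E(v,w)=T\int\langle Dv,Dw\rangle\,\dd\mu_T$ on $\mathbb D\subset L^2(\mu_T)$. The density $\dd\mu_T/\dd\gamma$ is bounded above and below. So, like the Ornstein-Uhlenbeck form, $\mathcal E$ is a local quasi-regular Dirichlet form with $\mathcal E(1,1)=0$, and it has the same sets of zero capacity. Such a form generates a stationary reversible Markov process with continuous paths, which avoids sets of zero capacity~\cite[Chs.~IV, V]{MR}. Call this process $\phi_t$ and its semigroup $P_t$. By Lemma~\ref{cap} it stays in $\cG$. We now show that it solves (\ref{sde}).

Let $v$ be smooth with bounded derivatives, and supported inside one of the balls $\cU$. For bounded $w\in\mathbb D$,
\begin{equation}
\mathcal E(v,w)=-\int w\,\cL v\,\dd\mu_T .
\label{ibp}
\end{equation}
For a ball in $\cR$ this is Gaussian integration by parts. For a ball centred on $\Sigma$, first replace $f$ by $f_\eps$, and then use dominated convergence with the bound $C|c|^{\lambda-1}$.

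Taking $w=P_sg$ in (\ref{ibp}), with $g$ bounded, gives $P_tv-v=\int_0^tP_s\cL v\,\dd s$ in $L^1(\mu_T)$. So $v(\phi_t)-\int_0^t\cL v(\phi_s)\,\dd s$ is a martingale.

Choose countably many balls $\cU$ whose concentric half-size balls cover $\cG$. On the union of the first $n$ half-size balls, any polynomial in finitely many mode coefficients equals a finite sum of functions $v$ of the above kind. The exit times from these unions tend to infinity, since a path over a finite time interval is a compact subset of $\cG$. Hence $|DF(\phi_t)|_H$ is locally integrable in time, and the martingale property holds locally for linear and quadratic polynomials. By L\'evy's characterisation, the coefficients of
\[
(2T)^{-1/2}\Big[\phi_t-\phi_0+\int_0^t\big(DF(\phi_s)+T\phi_s\big)\,\dd s\Big]
\]
in the basis $a_\kk e_\kk$ are independent standard Brownian motions. This is (\ref{sde}).

Weak existence and pathwise uniqueness imply that the solution is strong (the Yamada-Watanabe theorem, in the general form of~\cite{Kurtz}). With Lemma~\ref{unique}, this proves Theorem~\ref{main}(b). It also gives a solution map defined for $\gamma$-almost every initial value. So any initial law with a density $g$ relative to $\mu_T$ yields a global strong solution in $\cG$, whose density at time $t$ is $P_tg$.

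\subsection{Convergence from a given design}
\label{sec:conv}

With infinitely many modes, the law of $\phi_t$ started from a point is singular with respect to $\gamma$, even for $F=0$. We avoid this difficulty by using the fact that $\phi$ and $\sigma\phi$ describe the same structure for $\sigma>0$, so that $DF(\sigma\phi)=DF(\phi)/\sigma$. Make the Lamperti-type substitution
\begin{equation}
\psi=\phi_t/\sigma_t,\qquad\sigma_t^2=1-\ee^{-2Tt},\qquad\dd\tilde t=\dd t/\sigma_t^2 .
\label{scale}
\end{equation}
Since $T+\dot\sigma_t/\sigma_t=T/\sigma_t^2$, for $t>0$ equation (\ref{sde}) is equivalent to
\[
\dd\psi=-\big[DF(\psi)+T\psi\big]\,\dd\tilde t+\sqrt{2T}\,\dd W_t/\sigma_t .
\]
This is (\ref{sde}) again, in a time $\tilde t$ that runs at least as fast as $t$. Also $\Omega(\psi_t)=\Omega_t$.

Take a closed ball around $\phi_0$ on which $DF$ is bounded and Lipschitz, and extend $DF$ from it to a bounded Lipschitz map $E\to H$. The modified equation has a strong solution, which solves (\ref{sde}) up to its exit time $\zeta$ from the ball. Doob's inequality for $\|W\|^4$ gives $\PP(\zeta\leq s)\leq Cs^2$.

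Let $s\leq1$. Without the drift $DF$, the law of $\psi_s$ would be $\gamma$ translated by $\ee^{-Ts}\phi_0/\sigma_s$, a vector with squared $H$-norm at most $C/s$. By the Cameron-Martin formula, this law has a density $g_1$ with $\int g_1^3\,\dd\gamma\leq\ee^{C/s}$. By Girsanov's theorem, the bounded drift multiplies the density by a factor $g_2$ with $\int g_2^4g_1\,\dd\gamma\leq C$. The Cauchy-Schwarz inequality gives $\int(g_1g_2)^2\,\dd\gamma\leq\ee^{C/s}$.

So, on the event $\zeta>s$, the law of $\psi_s$ has a density whose $L^2(\mu_T)$ norm is at most $\ee^{C/s}$. On that event we continue $\psi$ for all time by Sec.~\ref{sec:inv}, and undo (\ref{scale}). Lemma~\ref{unique} shows that the continuations for different $s$ agree. Since $\PP(\zeta>s)\to1$ as $s\to0$, this proves (a).

For (c), let $\nu_t$ be the law of $\psi_t$. Because $P_t$ contracts $L^2(\mu_T)$, every Borel set $A$ satisfies
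\[
\nu_1(A)\leq Cs^2+\ee^{C/s}\mu_T(A)^{1/2},\qquad0<s\leq1 .
\]
So $\nu_1$ has a density $g$ relative to $\mu_T$. For large $z$, take $A=\{g>\ee^z\}$ and $s=4C/z$. Then $\mu_T(A)\leq\ee^{-z}$, and hence $\nu_1(\log g>z)=O(z^{-2})$. This shows that $\Ent(\nu_1|\mu_T)<\infty$.

Gross's logarithmic Sobolev inequality~\cite{Gross} states that $\Ent(v^2\gamma|\gamma)\leq2\int|Dv|_H^2\,\dd\gamma$ when $\int v^2\dd\gamma=1$. Multiplying the measure by a density whose logarithm has oscillation $B/T$ multiplies the constant by at most $\ee^{B/T}$~\cite{HS87}. Thus $\Ent(v^2\mu_T|\mu_T)\leq(2/\alpha)\mathcal E(v,v)$ for normalised $v$. Equivalently, $P_t$ reduces relative entropy by a factor $\ee^{-2\alpha t}$. Hence
\[
\Ent(\nu_t|\mu_T)\leq\ee^{-2\alpha(t-1)}\,\Ent(\nu_1|\mu_T),\qquad t\geq1 .
\]
Relative entropy cannot increase under the map $\psi\mapsto\Omega(\psi)$, which proves (c).

For (d), $DF$ is Lipschitz in a tube around the compact deterministic trajectory. Until the process leaves this tube, Gronwall's inequality bounds its distance from that trajectory by $C(T+\sqrt T\sup_{t\leq t_1}\|W_t\|)$, with $C$ independent of $T\leq1$. This tends to zero, and the proof of Theorem~\ref{main} is complete. \done

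\subsection{Incorporation of constraints, and annealing}

Consider a constraint $G(\Omega)\leq G^*$, where $G$ is admissible and $G<G^*$ somewhere in $\cG$. Let $\Lambda$ be a smooth non-decreasing function with values in $[0,1]$ that vanishes exactly on $(-\infty,G^*]$. Theorem~\ref{main} applies to $F+\Lambda(G)$. By Pinsker's inequality, the law of $\Omega_t$ conditioned on $G\leq G^*$ then converges exponentially in total variation. Its limit is exactly the law (\ref{gibbs}) conditioned on the constraint.

To optimise, we cool the system in stages, following the approach of~\cite{HS88}. Stage $n=1,2,\dots$ uses the temperature $1/n$ and the objective $F+\sqrt n\,\Lambda(G)$, and lasts for a time $n\exp[n(B+\sqrt n)]$.

\begin{corollary}\label{anneal}
Let $F$ and $\phi_0$ be as in Theorem~\ref{main}, and let $F^*=\inf\{F(\phi):\phi\in\cG,\ G(\phi)<G^*\}$. Under this schedule, $\limsup_{t\to\infty}\EE F(\Omega_t)\leq F^*$, and $\PP(G(\Omega_t)>G^*+\eps)\to0$ for every $\eps>0$.
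\end{corollary}

\emph{Proof.} Use (\ref{scale}) with $Tt$ replaced by the time integral of the temperature. In each stage, $\psi$ solves the corresponding fixed-temperature equation in the time $\tilde t$. It enters each stage after the first with a density, so the process is well defined.

Let $\mu^{n}$ be the invariant measure of stage $n$ and $Z^n$ its normalisation. Let $h_n$ be the relative entropy of the law of $\psi$ at the end of that stage, so $h_1<\infty$ by Sec.~\ref{sec:conv}. We have $|\log(\dd\mu^{n}/\dd\mu^{n+1})|\leq C\sqrt n$, and each stage lasts for at least its own time $1/\alpha$. So $h_{n+1}\leq\ee^{-2}(h_n+C\sqrt n)$. Throughout stage $n\geq2$, it follows that
\[
C\sqrt n\geq\Ent(\nu_t|\mu^{n})=\Ent(\nu_t|\gamma)+n\,\EE\big[F+\sqrt n\,\Lambda(G)\big]+\log Z^n .
\]
The set $A_\eps=\{F<F^*+\eps,\ G<G^*\}\subset\cG$ is open and non-empty. So $\gamma(A_\eps)>0$, and $Z^n\geq\ee^{-n(F^*+\eps)}\gamma(A_\eps)$. Since $\Ent(\nu_t|\gamma)\geq0$,
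\begin{equation}
\EE\big[F+\sqrt n\,\Lambda(G)\big]\leq F^*+\eps+\frac C{\sqrt n}-\frac1n\log\gamma(A_\eps).
\end{equation}
Both claims follow, because $\Lambda\geq0$ and $F$ is bounded below. \done

\section{Results for standard objective functions}
\label{sec:res}

It remains to verify (\ref{adm}) for the objectives used in practice. For compliance, the elasticity tensor takes one constant value in $\Omega$ and another in the weak material outside it, as in~\cite{AJT,HKJ}. Both are symmetric and positive definite on symmetric matrices, with arbitrary contrast. One side of $\Od$ is clamped. The load consists of a smooth body force and smooth tractions on the other sides.

\begin{theorem}\label{examples}
For smooth $g$, the objectives $\int_\Omega g\,\dd\xx$ and $\int_\Gamma g\,\dd\ell$ are admissible. The compliance is admissible and bounded.
\end{theorem}

Theorem~\ref{main} therefore applies to every bounded smooth function of these quantities. The perimeter is unbounded, so it should be composed with a bounded increasing function. This function can equal the identity on any prescribed bounded range, and it does not change the minimisers.

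\subsection{Deformations close to a change of topology}

Fix $\phi_*\in\cG$. Write $\Omega^r=\Omega(\phi_*+r)$, and let $\Gamma^r$ be its boundary. If $\phi_*\in\cR$, put $c\equiv0$. The Appendix shows that every nearby structure is a smooth deformation of one of the $\Omega^r$.

\begin{lemma}\label{normal}
For $\phi$ in a small ball around $\phi_*$, there are diffeomorphisms $\Phi_\phi$ of $\Od$, preserving each face, such that $\Omega(\phi)=\Phi_\phi(\Omega^{c(\phi)})$. They are close to the identity in $C^1$, and jointly $C^8$ in $(\xx,\phi)$ with bounded derivatives.
\end{lemma}

We take $f(r,\phi)=F(\Phi_\phi(\Omega^r))$. For $\phi_*\in\cR$ only $\phi$-derivatives are needed, which is the case $j=0$ of the arguments below. So let $\phi_*\in\Sigma$, fix a small $r\neq0$, and put $\varrho(\xx)=|\xx-\xx_*|+|r|^{1/2}$.

Near the zero set of $\phi_*$ in $\Od$, the gradient $|\nabla\phi_*|$ is comparable to $|\xx-\xx_*|$. Also $|\phi_*|\leq C|\xx-\xx_*|^2$, so the band $|\phi_*+r|\leq|r|/2$ stays a distance at least $|r|^{1/2}/C$ from $\xx_*$. Choose a reflection-symmetric cutoff $\chi$ that equals one on this band, with $|\nabla^j\chi|\leq C\varrho^{-j}$. We take it to vanish within half that distance of $\xx_*$, and outside a fixed small neighbourhood of the zero set.

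The field $\bm\xi=-\chi\nabla\phi_*/|\nabla\phi_*|^2$ is tangent to the walls and satisfies $|\nabla^j\bm\xi|\leq C\varrho^{-1-j}$ for $j\leq2$. Its flow $\Theta_s$ maps $\Omega^r$ onto $\Omega^{r+s}$ for small $s$. Hence
\[
f(r+s,\phi)=F(\Psi(\Omega^r)),\qquad\Psi=\Phi_\phi\circ\Theta_s .
\]
At $s=0$ we have $\partial_s\Theta_s=\bm\xi$ and $\partial_s^2\Theta_s=(\bm\xi\cdot\nabla)\bm\xi$. So any smooth function $I$ of $(\Psi,\nabla\Psi)$ satisfies $\|\partial_s^j\partial_\phi^kI\|\leq C\varrho^{-2j}$ at $s=0$, for $j\leq2$ and $k\leq3$. For $j=1,2$ and any $\lambda\in(0,\frac14)$, this gives two bounds:
\begin{equation}
\|\partial_s^j\partial_\phi^kI\|\leq C|r|^{-j},\qquad
\|\partial_s^j\partial_\phi^kI\|\leq C|r|^{\lambda-j}\,|\xx-\xx_*|^{-2\lambda}.
\label{weight}
\end{equation}

For each objective we will check (\ref{adm}) and the continuity of $f$ at $r=0$. This suffices. Indeed, (\ref{adm}) makes each $\partial_\phi^kf$ converge uniformly as $r\to0$ from either side, and both limits must then equal $\partial_\phi^kf(0,\cdot)$.

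\subsection{Volume and perimeter}

After a change of variables the two integrals are
\[
\int_{\Omega^r}g(\Psi)\det\nabla\Psi\,\dd\xx,\qquad\int_{\Gamma^r}g(\Psi)\,|({\rm cof}\,\nabla\Psi)\bm n|\,\dd\ell .
\]
By the Morse lemma, near $\xx_*$ the surfaces $\Gamma^r$ are images of quadrics under one fixed diffeomorphism. Their area within distance $R$ of $\xx_*$ is therefore at most $CR^{d-1}$. So the integrals of $|\xx-\xx_*|^{-2\lambda}$ over $\Gamma^r$ and $\Omega^r$ are bounded uniformly in $r$, and (\ref{weight}) gives (\ref{adm}). Outside a ball of radius $R$ around $\xx_*$, the surface $\Gamma^r$ converges in $C^1$ as $r\to0$. The contribution from inside that ball is $O(R^{d-1})$. This proves continuity at $r=0$.

\subsection{Compliance minimisation}

The stress may be unbounded where a strut breaks, so pointwise bounds on the sensitivity are not available. We use higher integrability of the stress instead.

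Let $V_p$ be the space of displacements in $W^{1,p}$ that vanish on the clamped side, and let $p'=p/(p-1)$. Let $\cA_\Omega:V_p\to V_{p'}^*$ be the elasticity operator. For $p=2$ its inverse is bounded uniformly over measurable $\Omega$, by Korn's inequality. The Meyers-type estimate for elasticity with mixed boundary conditions states that this also holds for some $p>2$~\cite{HMW,HJKR}. The exponent and the bound depend only on the geometry and on the upper and lower bounds for the tensor. Fix such a $p$.

If $l$ is the load functional, the compliance is $F=l(\cA_\Omega^{-1}l)$, which is bounded. The difference of two compliances is, up to sign, the bilinear form of $\cA_\Omega-\cA_{\Omega'}$ applied to the two displacements. H\"older's inequality gives
\begin{equation}
|F(\Omega)-F(\Omega')|\leq C\,|\Omega\triangle\Omega'|^{1-2/p},
\label{holder}
\end{equation}
where $|\Omega\triangle\Omega'|$ is the volume of the symmetric difference. This proves continuity at $r=0$.

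Pulling the elastic problem back by $\Psi$ gives $f(r+s,\phi)=l_\Psi(\cA_\Psi^{-1}l_\Psi)$. The coefficients of $\cA_\Psi$ and $l_\Psi$ are smooth functions of $(\Psi,\nabla\Psi)$, uniformly in $\xx$. At $s=0$ the map $\Psi=\Phi_\phi$ is uniformly bi-Lipschitz, so $\cA_\Psi^{-1}$ is uniformly bounded for both exponents $2$ and $p$. The derivative $\partial_s^j\partial_\phi^kf$ is a finite sum of terms
\[
l^{(0)}\big(\cA_\Psi^{-1}\cA^{(1)}\cA_\Psi^{-1}\cdots\cA^{(n-1)}\cA_\Psi^{-1}l^{(n)}\big).
\]
Each factor with a superscript $(i)$ is a derivative of $l_\Psi$ or $\cA_\Psi$, of order $j_i$ in $s$, and $\sum_ij_i=j$.

Choose $\lambda$ so small that $|\xx-\xx_*|^{-2\lambda}$ belongs to $L^{2p/(p-2)}(\Od)$ and to $L^2(\partial\Od)$, and read each term from the right. Until we meet a factor with $j_i>0$, the result stays bounded in $V_p$. That factor produces an element of $V_2^*$ with norm at most $C|r|^{\lambda-j_i}$, by the second bound in (\ref{weight}) and H\"older's inequality (and the trace theorem, for a load factor). We estimate each later factor with exponent $2$ and the first bound in (\ref{weight}), at a cost $C|r|^{-j_i}$. The whole term is at most $C|r|^{\lambda-j}$ for $j=1,2$, and at most $C$ for $j=0$. This proves (\ref{adm}), and completes the proof of Theorem~\ref{examples}. \done

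We can now treat the continuum version of the cantilever problem in~\cite{HKJ}.

\begin{corollary}
Let $F$ be the compliance and $G$ the volume, with $G^*>0$. Suppose that all $a_\kk>0$. Let $F_{\rm opt}$ be the infimum of $F$ over all measurable $\Omega\subset\Od$ of volume at most $G^*$. Under the schedule of Corollary~\ref{anneal}, from any $\phi_0\in H\cap\cR$,
\[
\EE\,|F(\Omega_t)-F_{\rm opt}|\to0,\qquad\EE\,(G(\Omega_t)-G^*)_+\to0 .
\]
\end{corollary}

\emph{Proof.} Given a feasible set, remove a small part if necessary so that its volume is below $G^*$. Take the function equal to $1$ on this set and $-1$ outside, and approximate it in $L^2$ by a finite sum of modes. By Sard's theorem, adding a small constant puts this sum in $\cR$. The resulting structure differs from the given set by an arbitrarily small volume, so $F^*=F_{\rm opt}$ by (\ref{holder}). Removing any excess volume from a structure and using (\ref{holder}) also gives $F\geq F_{\rm opt}-C(G-G^*)_+^{1-2/p}$. Since $G$ is bounded, both limits follow from Corollary~\ref{anneal}. \done

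\section{Conclusions}
\label{sec:conc}

With spatially correlated noise, stochastic level-set optimisation has the properties that were sought in~\cite{HKJ}. The dynamics is well posed and reduces to steepest descent at zero noise. Its steady state is exactly (\ref{gibbs}), with an explicit reference measure. In addition, the process creates and removes holes, converges exponentially from a given design, and can be annealed to the global optimal value of a constrained problem.

The results have several limits. They concern the continuous-time equation (\ref{sde}) with bounded objectives. They do not establish (\ref{gibbs}) for the white-noise equation or for the grid algorithm of~\cite{HKJ}, and we have made no numerical tests. The rate $\alpha$ is a worst-case Arrhenius bound, so the cooling schedule is very slow. Natural next steps are error estimates for time-stepping across $\Sigma$, and rates that depend on the actual barriers between local optima.

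\appendix
\section{Geometry of critical zeros}

\subsection{Degenerate and simultaneous events: proof of Lemma~\ref{cap}}

Suppose that $\beta\geq0$ is Lipschitz on $E$ and that
\begin{equation}
\gamma(\beta<\eps)\leq C\eps^2,\qquad0<\eps\leq1 .
\label{codim}
\end{equation}
Then $\{\beta=0\}$ has zero capacity. To see this, let $\chi$ be smooth, equal to one on $[0,1]$ and zero on $[2,\infty)$. Put $v_n=n^{-1}\sum_{j=1}^n\chi(2^j\beta)$, which equals one near $\{\beta=0\}$. The gradients of the summands are non-zero on disjoint sets. By (\ref{codim}) each has squared $L^2$ norm at most $C$, and the $j$th summand has $L^2$ norm at most $C2^{-j}$. So the squared $\mathbb D$-norm of $v_n$ is $O(1/n)$. Capacity is countably subadditive, so it suffices to cover $E\setminus\cG$ by countably many such zero sets.

Decompose $\Od$ into open faces, counting the interior and the corners. Let $Q$ be a compact subset of a face of dimension $k$. On this face, symmetry forces all derivatives of $\phi$ of order at most two to vanish, except for the value, the $k$ tangential first derivatives, the tangential Hessian and the $d-k$ pure normal second derivatives.

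These remaining quantities form a non-degenerate Gaussian vector. Indeed, by (\ref{amp}), $H$ contains all cubic polynomials in $z_i=\cos(\pi x_i/L_i)$. In a tangential direction $z_i$ is a regular coordinate, and in a normal direction $\partial^2\phi/\partial x_i^2$ is a non-zero multiple of $\partial\phi/\partial z_i$. So the quantities can be prescribed freely. By compactness, their joint density is bounded uniformly on $Q$.

For degenerate critical zeros, fix an integer $R$ and let
\[
\beta(\phi)=(\|\phi\|-R)_++\min_{\xx\in Q}\big[\,|\phi(\xx)|+|\nabla\phi(\xx)|+\varsigma(\nabla^2\phi(\xx))\,\big],
\]
where $\varsigma$ is the smallest modulus of an eigenvalue. This function is Lipschitz. Fix an $\eps$-net in $Q$ with at most $C\eps^{-k}$ points. If $\beta<\eps$, then $\|\phi\|\leq R+1$, so the bracket is at most $C\eps$ at some net point.

Among bounded Hessians of the allowed form, those with $\varsigma\leq C\eps$ occupy a volume $O(\eps)$. This is because each line parallel to the identity matrix meets them in at most $d$ intervals of length $2C\eps$. Each net point therefore contributes probability at most $C\eps^{1+k+1}$, and (\ref{codim}) follows.

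For two critical zeros, take disjoint compact sets $Q,Q'$ in open faces of dimensions $k,k'$. Replace the bracket by $|\phi(\xx)|+|\nabla\phi(\xx)|+|\phi(\xx')|+|\nabla\phi(\xx')|$, minimised over $Q\times Q'$. Cubic polynomials can take arbitrary values and gradients at two distinct points. So each of the $O(\eps^{-k-k'})$ net points contributes probability $O(\eps^{k+k'+2})$, which again gives (\ref{codim}). Countably many choices of $R,Q,Q'$ cover $E\setminus\cG$. \done

\subsection{Normal form: proof of Lemma~\ref{normal}}

We use Moser's path method~\cite{Moser}. Let $\phi_*\in\Sigma$, and put $h=\phi-\phi_*$, $\phi^t=\phi_*+th$ and $\xx^t=\xx(\phi^t)$ for $0\leq t\leq1$. Then $\dd c(\phi^t)/\dd t=h(\xx^t)$. We seek a velocity $\bm v$ such that
\begin{equation}
\bm v\cdot\nabla\phi^t=h(\xx^t)-h
\label{moser}
\end{equation}
on a fixed neighbourhood of the zero set of $\phi_*$.

Away from $\xx_*$ and its mirror images, take $\bm v=(h(\xx^t)-h)\nabla\phi^t/|\nabla\phi^t|^2$. Near $\xx_*$, let $\mathsf Q$ and $\bm w$ be the averages of $\nabla^2\phi^t$ and $\nabla h$ along the segment from $\xx^t$ to $\xx$. Then
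\[
\nabla\phi^t(\xx)=\mathsf Q(\xx-\xx^t),\qquad h(\xx)-h(\xx^t)=\bm w\cdot(\xx-\xx^t).
\]
The matrix $\mathsf Q$ is symmetric and invertible, so $\bm v=-\mathsf Q^{-1}\bm w$ solves (\ref{moser}) there. Join these fields with a fixed reflection-symmetric partition of unity, and cut off the result away from the zero set.

The field $\bm v$ commutes with the reflections, so it is tangent to every face. It is jointly $C^8$ in $(\xx,t,\phi)$ because $E\subset C^{12}$, and it vanishes when $h=0$. By compactness, its derivatives are bounded for $\phi$ in a small ball. Let $\Phi_\phi$ be its flow at time one.

By (\ref{moser}), $\phi^t-c(\phi^t)$ is constant along flow lines that start near the zero set. So $\phi\circ\Phi_\phi=\phi_*+c(\phi)$ there. Elsewhere both sides have the sign of $\phi_*$ when $h$ is small. Hence $\Omega(\phi)=\Phi_\phi(\Omega^{c(\phi)})$. For $\phi_*\in\cR$, the same proof applies with $h(\xx^t)$ replaced by zero and only the first formula for $\bm v$. \done

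\begin{thebibliography}{99}
\bibitem{AJT} G. Allaire, F. Jouve and A.-M. Toader, J. Comput. Phys. \textbf{194}, 363 (2004).
\bibitem{HKJ} L. O. Hedges, H. A. Kim and R. L. Jack, \emph{Stochastic level-set method for shape optimisation}, arXiv:1612.04681.
\bibitem{Juan} O. Juan, R. Keriven and G. Postelnicu, Int. J. Comput. Vis. \textbf{69}, 7 (2006).
\bibitem{Chang} J. Chang and J. W. Fisher III, \emph{Efficient MCMC sampling with implicit shape representations}, Proc. IEEE CVPR (2011).
\bibitem{ILS} M. A. Iglesias, Y. Lu and A. M. Stuart, \emph{A Bayesian level set method for geometric inverse problems}, arXiv:1504.00313.
\bibitem{DIS} M. M. Dunlop, M. A. Iglesias and A. M. Stuart, \emph{Hierarchical Bayesian level set inversion}, arXiv:1601.03605.
\bibitem{HSV} M. Hairer, A. M. Stuart and J. Voss, Ann. Appl. Probab. \textbf{17}, 1657 (2007).
\bibitem{HS} K. Habermann and S. Sommer, \emph{Stochastic completeness for landmark space}, arXiv:2606.02570.
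\bibitem{HNS} K. Habermann, M. Nishino and S. Sommer, \emph{Stochastic completeness for landmark shape spaces with induced metrics}, arXiv:2609.39845.
\bibitem{PS} G. Peccati and M. Stecconi, \emph{Nodal volumes as differentiable functionals of Gaussian fields}, arXiv:2403.20243.
\bibitem{KR} N. V. Krylov and M. R\"ockner, Probab. Theory Relat. Fields \textbf{131}, 154 (2005).
\bibitem{DFPR} G. Da Prato, F. Flandoli, E. Priola and M. R\"ockner, \emph{Strong uniqueness for stochastic evolution equations in Hilbert spaces perturbed by a bounded measurable drift}, arXiv:1109.0363.
\bibitem{DFRV} G. Da Prato, F. Flandoli, M. R\"ockner and A. Yu. Veretennikov, \emph{Strong uniqueness for SDEs in Hilbert spaces with nonregular drift}, arXiv:1404.5418.
\bibitem{Fukushima} M. Fukushima, J. Funct. Anal. \textbf{174}, 227 (2000).
\bibitem{Gournay} F. de Gournay, SIAM J. Control Optim. \textbf{45}, 343 (2006).
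\bibitem{Zvonkin} A. K. Zvonkin, Math. USSR Sb. \textbf{22}, 129 (1974).
\bibitem{YW} T. Yamada and S. Watanabe, J. Math. Kyoto Univ. \textbf{11}, 155 (1971).
\bibitem{AB} R. Atar and A. Budhiraja, \emph{On the multi-dimensional skew Brownian motion}, arXiv:1402.5703.
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed. (Springer, 1999), Ch.~VI.
\bibitem{Bogachev} V. I. Bogachev, \emph{Gaussian Measures} (American Mathematical Society, 1998), Ch.~5.
\bibitem{MR} Z.-M. Ma and M. R\"ockner, \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms} (Springer, 1992).
\bibitem{Kurtz} T. G. Kurtz, Electron. Commun. Probab. \textbf{19}, no.~58 (2014).
\bibitem{Gross} L. Gross, Amer. J. Math. \textbf{97}, 1061 (1975).
\bibitem{HS87} R. Holley and D. Stroock, J. Stat. Phys. \textbf{46}, 1159 (1987).
\bibitem{HS88} R. Holley and D. Stroock, Commun. Math. Phys. \textbf{115}, 553 (1988).
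\bibitem{HMW} R. Herzog, C. Meyer and G. Wachsmuth, J. Math. Anal. Appl. \textbf{382}, 802 (2011).
\bibitem{HJKR} R. Haller-Dintelmann, A. Jonsson, D. Knees and J. Rehberg, \emph{Elliptic and parabolic regularity for second order divergence operators with mixed boundary conditions}, arXiv:1310.3679.
\bibitem{Moser} J. Moser, Trans. Amer. Math. Soc. \textbf{120}, 286 (1965).
\end{thebibliography}

\end{document}
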